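\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Homogenization of hyperbolic systems: a short proof]{A short proof of operator error estimates for periodic hyperbolic systems in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Periodic differential operators, hyperbolic systems, homogenization, operator error estimates.}
\subjclass[2020]{Primary 35B27. Secondary 35L53}

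\begin{abstract}
Let $B_{D,\e}$ be the Dirichlet realization, in a bounded $C^{1,1}$ domain, of a self-adjoint second order elliptic system with $\e$-periodic measurable coefficients and unbounded lower order terms. Yu.~M.~Meshkova approximated $\cos(tB_{D,\e}^{1/2})$ and $B_{D,\e}^{-1/2}\sin(tB_{D,\e}^{1/2})$ in operator norms by integrating two-parametric resolvent estimates along a contour. We give a short proof of her theorems that quotes no result of homogenization theory. One Duhamel identity reduces them to two estimates for $B_{D,\e}^{-1}$, and these are derived from the Poincar\'e inequality on shifted cells. The error bounds obtained grow linearly in time, instead of as $|t|^5$ or $t^6$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note gives a new proof of the main results of \cite{M1} on homogenization of periodic hyperbolic systems with the Dirichlet condition.

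\subsection{Problem setting}
For a function $\Phi$ periodic with respect to a lattice $\Gamma\subset\R^d$, write $\Phi^\e(x)=\Phi(x/\e)$. Fix a bounded domain $\cO\subset\R^d$ of class $C^{1,1}$. Let $B_{D,\e}$ be the positive definite operator in $L_2(\cO;\mathbb C^n)$ generated by
\begin{equation}\label{Beps}
B_\e=b(\D)^*g^\e b(\D)+\sum_{j=1}^d\bigl(a_j^\e D_j+D_j(a_j^\e)^*\bigr)+Q^\e+\lambda I
\end{equation}
and the Dirichlet condition, and let $B_D^0$ be the effective operator. Both are defined in Section~\ref{S1}. The equation $\partial_t^2u=-B_{D,\e}u$ is solved by the operators
\[
X_\e(t)=\cos(tB_{D,\e}^{1/2}),\qquad Y_\e(t)=B_{D,\e}^{-1/2}\sin(tB_{D,\e}^{1/2}).
\]
The task is to compare them with the same functions $X_0(t)$, $Y_0(t)$ of $B_D^0$.

\subsection{Main results}
For all $t\in\R$ and $0<\e\le1$ we prove that
\begin{align*}
\|(X_\e(t)-X_0(t))(B_D^0)^{-2}\|_{L_2\to L_2}&\le C\e(1+|t|),\\
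\|(Y_\e(t)-Y_0(t))(B_D^0)^{-2}\|_{L_2\to L_2}&\le C\e|t|,\\
\|(Y_\e(t)-(I+\e K_\e)Y_0(t))(B_D^0)^{-2}\|_{L_2\to H^1}&\le C(\e^{1/2}+\e|t|),
\end{align*}
where $K_\e$ is the corrector with the Steklov smoothing. The flux and the operator $X_\e(t)B_{D,\e}^{-1}$ are approximated with the last of these errors. The hypotheses, norms and correctors are those of \cite[Theorems 2.1--2.3]{M1}, where $\e$ is small and the bounds are of order $|t|^5$ or $t^6$ for large $t$.

\subsection{Survey}
Operator error estimates go back to M.~Sh.~Birman and T.~A.~Suslina \cite{BSu1}, who treated hyperbolic systems in $\R^d$ in \cite{BSu2}. The use of the Steklov smoothing is due to V.~V.~Zhikov and S.~E.~Pastukhova \cite{ZhPas}. For the elliptic Dirichlet problem, the sharp $L_2$-estimate was obtained by duality in \cite{Gr,Su}; see also \cite{PSu,Se,Xu}. For the operator \eqref{Beps}, Meshkova and Suslina \cite{MSu} built on whole-space results to approximate $(B_{D,\e}-\zeta I)^{-1}$ with errors controlled in both $\e$ and $\zeta$. The proof in \cite{M1} inserts these approximations into the inverse Laplace transform.

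Other routes are known in related settings. S.~Cooper and A.~Savostianov \cite{CooSav} bounded the distance between trajectories of damped scalar wave equations by the norm of the difference of the resolvents. Closest to Section~\ref{S3} is the paper \cite{M2}, where Meshkova treats \eqref{Beps} in $\R^d$ by a Trotter--Kato identity, which she traces to \cite[Lemma 19.1]{BSu2}. There the corrector is built into the identity, and the input is an elliptic corrector estimate of order $\e$. In a domain the corresponding estimate has only order $\e^{1/2}$.

F.~Lin and Z.~Shen \cite{LiSh} obtained the rate $\e$ in a domain, for less regular data, using uniform bounds for Dirichlet correctors. They cover scalar equations and systems with H\"older continuous coefficients, without lower order terms. The preprint \cite{M3} states $L_2$-estimates for $H^2\times H^1$ data, also without lower order terms and with no energy estimate. Its argument applies an $L_2$-bound, verified on $C_0^\infty(\cO)$, to a corrector with non-zero trace. We could not justify that step, and we do not use the result. We make no attempt to reach the optimal smoothness of the data.

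\subsection{Method}
Put $R_\e=B_{D,\e}^{-1}$ and $R_0=(B_D^0)^{-1}$. For $Z=X$ and for $Z=Y$, Duhamel's formula gives
\[
R_\e\bigl(Z_\e(t)-Z_0(t)\bigr)R_0=\int_0^tY_\e(t-\tau)(R_\e-R_0)Z_0(\tau)\,d\tau .
\]
Since $Y_\e$ maps $L_2$ to $H^1$ uniformly, the $L_2$-estimate for $R_\e-R_0$ makes this operator $O(\e|t|)$ already in the energy norm. The corrector is added afterwards, outside the integral. No spectral parameter or contour is needed. In substance this is the elliptic projection argument of finite element theory; see \cite{BaBr}.

The two estimates for $R_\e$ that we need are known \cite{MSu}, but we prove them too, so that no work is left in a citation. We write all terms of \eqref{Beps} as one array of coefficients and control the unbounded ones by one weight. A single weighted cancellation inequality then estimates the residual of the first order approximation. Floquet--Bloch theory, flux potentials and Dirichlet correctors do not appear. The unweighted form of that inequality belongs to the method of \cite{ZhPas} (see \cite[Lemma 4.2]{Pas}), and the cut-off and duality steps follow \cite{Gr,PSu,Su}. Our contribution is the way these devices are combined.

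Besides basic facts about Sobolev spaces and self-adjoint operators, we quote only elliptic regularity for systems with constant coefficients.

\subsection{Plan of the paper}
Section~\ref{S1} defines the operators and proves the elliptic estimates. The main theorems are stated in Section~\ref{S2} and proved in Section~\ref{S3}.

\subsection{Notation}
We write $D_j=-i\partial_j$, $\D=(D_1,\dots,D_d)$, and $D_0=I$. The norm in $L_2(U)$ is $\|\cdot\|_U$. Norms and inner products of functions with no set indicated refer to $\R^d$; operator norms refer to $\cO$. Elements of $H^1_0(\cO)$ are extended by zero. Functions take values in $\mathbb C^n$ unless stated otherwise. Constants $C$ depend only on the problem data listed in Subsection~\ref{ssB}.

\section{The elliptic Dirichlet problem}\label{S1}

\subsection{The operator $B_{D,\e}$}\label{ssB}
Let $\Omega=-\Omega$ be the open parallelepiped, centered at the origin, spanned by a basis of $\Gamma$. The mean of a periodic function $\Phi$ over $\Omega$ is $\overline\Phi$. Throughout, $0<\e\le1$.

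The coefficients of \eqref{Beps} are as in \cite{M1}. The operator $b(\D)=\sum_{j=1}^db_jD_j$ has constant $(m\times n)$-matrix coefficients, and
\[
\alpha_0|\xi|^2\mathbf 1_n\le b(\xi)^*b(\xi)\le\alpha_1|\xi|^2\mathbf 1_n,\qquad\xi\in\R^d,\quad\alpha_0>0.
\]
The $(m\times m)$-matrix $g>0$ and the $(n\times n)$-matrices $a_j$ and $Q=Q^*$ are periodic, with
\[
g,g^{-1}\in L_\infty,\qquad a_j\in L_\rho(\Omega),\qquad Q\in L_s(\Omega).
\]
Here $\rho>d$, $s>d/2$ if $d\ge2$, and $\rho=2$, $s=1$ if $d=1$. The form of \eqref{Beps} is
\[
\fb_\e[u,v]=\sum_{j,k=0}^d(M_{jk}^\e D_ku,D_jv),\qquad u,v\in H^1(\R^d),
\]
where $M_{jk}=b_j^*gb_k$, $M_{0k}=a_k$, $M_{j0}=a_j^*$ for $j,k\ge1$, and $M_{00}=Q+\lambda\mathbf 1_n$.

Introduce the weights and the norm
\[
p_0=p=1+\sum_{j=1}^d|a_j|+|Q|^{1/2},\qquad p_1=\dots=p_d=1,\qquad
\tn{u}_U=\sum_{j=0}^d\|p_j^\e D_ju\|_U .
\]
Then $|M_{jk}|\le Cp_jp_k$, and $p\in L_q(\Omega)$ with $q=\min\{\rho,2s\}$. The embedding $H^1(\Omega)\subset L_r(\Omega)$, $1/r=1/2-1/q$, is compact. So H\"older's inequality gives, for each $\nu>0$ and each translate $\Omega'$ of $\Omega$,
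\begin{equation}\label{weight}
\|pu\|_{\Omega'}^2\le\nu\|\D u\|_{\Omega'}^2+C(\nu)\|u\|_{\Omega'}^2 .
\end{equation}
Rescaling and summing over cells, we get the same inequality for $p^\e$ on $\R^d$. Hence
\begin{equation}\label{bounded}
\tn{u}_{\R^d}\le C\|u\|_{H^1},\qquad|\fb_\e[u,v]|\le C\tn{u}_{\R^d}\tn{v}_{\R^d}.
\end{equation}
The principal part of $\fb_\e[u,u]$ is at least $\alpha_0\|g^{-1}\|_{L_\infty}^{-1}\|\D u\|^2$ by Plancherel's theorem. Taking $\nu$ small, we see that for large $\lambda$ there is $c_*>0$ such that
\begin{equation}\label{coercive}
\fb_\e[u,u]\ge c_*\|u\|_{H^1}^2,\qquad u\in H^1_0(\cO),\quad0<\e\le1 .
\end{equation}
We fix any $\lambda$ with this property. The form $\fb_\e$ on $H^1_0(\cO)$ then defines $B_{D,\e}$.

The \emph{problem data} are $d,m,n,\rho,s,\alpha_0,\alpha_1$, the norms of $g,g^{-1},a_j,Q$ in the spaces above, $\Omega$, $\cO$, $\lambda$, and $c_*$. The value of $\lambda$ fixed in \cite{M1} is admissible, and for it $\lambda$ and $c_*$ are determined by the other data.

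\subsection{The Steklov smoothing}
Put $\Omega_y=y+\e\Omega$ and $\Sigma_\delta=\{x\in\R^d:\operatorname{dist}(x,\partial\cO)<\delta\}$. The Steklov smoothing is
\[
(S_\e h)(x)=|\e\Omega|^{-1}\int_{\Omega_x}h(y)\,dy .
\]
It commutes with derivatives.

\begin{lemma}\label{L:Steklov}
Let $\Phi$ be a periodic scalar or $(n\times n)$-matrix function. Whenever the right-hand sides are finite,
\begin{gather}
\|S_\e h-h\|\le C\e\|\D h\|,\label{St1}\\
\|\Phi^\e S_\e h\|\le C\|\Phi\|_\Omega\|h\|,\qquad
\|\Phi^\e S_\e h\|_{\Sigma_\e}\le C\e^{1/2}\|\Phi\|_\Omega\|h\|_{H^1}.\label{St2}
\end{gather}
If $\Phi/p\in L_2(\Omega)$ and $\overline\Phi=0$, then for $h\in L_2(\R^d)$ and $v\in H^1(\R^d)$
\begin{equation}\label{St3}
|(\Phi^\e S_\e h,v)|\le C\e\|\Phi/p\|_\Omega\|h\|\,\|\D v\| .
\end{equation}
\end{lemma}

\begin{proof}
Averaging $\|h(\cdot+\e y)-h\|\le\e|y|\,\|\D h\|$ over $y\in\Omega$ gives \eqref{St1}.

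Note that $y\in\Omega_x$ if and only if $x\in\Omega_y$, and that each $\Omega_y$ is a period cell for $\Phi^\e$. By the Cauchy inequality and Fubini's theorem, for any open set $U$,
\[
\|\Phi^\e S_\e h\|_U^2\le\int_{U+\e\Omega}\frac{|h(y)|^2}{|\e\Omega|}\int_{\Omega_y}|\Phi^\e(x)|^2\,dx\,dy
=\overline{|\Phi|^2}\,\|h\|_{U+\e\Omega}^2 .
\]
This yields \eqref{St2}, because $\Sigma_\e+\e\Omega\subset\Sigma_{C\e}$ and $\|h\|_{\Sigma_\delta}^2\le C\delta\|h\|_{H^1}^2$. (For small $\delta$, integrate the trace inequality over translates of the graphs that form $\partial\cO$. For other $\delta$ the bound is trivial.)

In \eqref{St3} the integrals converge absolutely by \eqref{St2} and \eqref{bounded}. Since $\Phi^\e$ has zero mean on $\Omega_y$, Fubini's theorem gives
\[
(\Phi^\e S_\e h,v)=\int_{\R^d}\frac1{|\e\Omega|}\int_{\Omega_y}\bigl\langle\Phi^\e(x)h(y),\,v(x)-(S_\e v)(y)\bigr\rangle\,dx\,dy .
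\]
By \eqref{weight} and the Poincar\'e inequality, rescaled to $\Omega_y$,
\[
\|p^\e(v-(S_\e v)(y))\|_{\Omega_y}\le C\e\|\D v\|_{\Omega_y}.
\]
So the integrand in $y$ is at most $C\e\|\Phi/p\|_\Omega\,|h(y)|\,\e^{-d/2}\|\D v\|_{\Omega_y}$. Apply the Cauchy inequality and use $\int\e^{-d}\|\D v\|_{\Omega_y}^2\,dy=|\Omega|\,\|\D v\|^2$.
\end{proof}

\subsection{The cell problems and the effective form}
Let the matrices $\Lambda$ and $\widetilde\Lambda$, of sizes $n\times m$ and $n\times n$, be the periodic weak solutions with zero mean of
\begin{equation}\label{cell}
b(\D)^*g\,(b(\D)\Lambda+\mathbf 1_m)=0,\qquad b(\D)^*g\,b(\D)\widetilde\Lambda+\sum_{j=1}^dD_ja_j^*=0 .
\end{equation}
By Parseval's identity and the Lax--Milgram lemma, they exist and have $H^1(\Omega)$-norms at most $C$. Put $\widetilde g=g(b(\D)\Lambda+\mathbf 1_m)$, $\Lambda_0=\widetilde\Lambda$, and $\Lambda_k=\Lambda b_k$ for $k\ge1$. For $0\le j,k\le d$ set
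\[
\Xi_{0k}=\delta_{0k}\mathbf 1_n,\qquad\Xi_{lk}=\delta_{lk}\mathbf 1_n+D_l\Lambda_k\ \ (l\ge1),\qquad
\widetilde M_{jk}=\sum_{l=0}^dM_{jl}\Xi_{lk}.
\]
Then \eqref{cell} and \eqref{weight} give, respectively,
\begin{equation}\label{cellfacts}
\sum_{j=1}^dD_j\widetilde M_{jk}=0\ \text{ in }\R^d,\qquad
\|p\Lambda_k\|_\Omega+\|p_l\Xi_{lk}\|_\Omega+\|\widetilde M_{jk}/p_j\|_\Omega\le C .
\end{equation}
The effective form is obtained by averaging, and its coefficients are bounded by $C$:
\[
\fb^0[u,v]=\sum_{j,k=0}^d\bigl(\overline{\widetilde M_{jk}}\,D_ku,D_jv\bigr).
\]

This is the effective form of \cite{M1}. Indeed, put $g^0=\overline{\widetilde g}$, $V=\overline{(b(\D)\Lambda)^*g\,b(\D)\widetilde\Lambda}$, and $W=\overline{(b(\D)\widetilde\Lambda)^*g\,b(\D)\widetilde\Lambda}$. Testing the first equation in \eqref{cell} with $\widetilde\Lambda$, and the second with $\Lambda$ and $\widetilde\Lambda$, we find
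\[
\overline{g\,b(\D)\widetilde\Lambda}=-V,\qquad\sum_{l=1}^d\overline{a_lD_l\Lambda}=-V^*,\qquad\sum_{l=1}^d\overline{a_lD_l\widetilde\Lambda}=-W .
\]
So $\fb^0$ corresponds to the expression
\[
B^0=b(\D)^*g^0b(\D)-b(\D)^*V-V^*b(\D)+\sum_{j=1}^d\overline{(a_j+a_j^*)}D_j-W+\overline Q+\lambda I .
\]

\subsection{The first order approximation}
For $u\in H^2(\R^d)$ put $h_k=S_\e D_ku$ and
\[
\mathcal K_\e u=(\Lambda^\e b(\D)+\widetilde\Lambda^\e)S_\e u=\sum_{k=0}^d\Lambda_k^\e h_k,\qquad w=u+\e\mathcal K_\e u .
\]
By \eqref{St2}, $\|\mathcal K_\e u\|\le C\|u\|_{H^1}$.

\begin{lemma}\label{L:residual}
We have $w\in H^1(\R^d)$ and
\begin{gather}
D_lw=\sum_{k=0}^d\Xi_{lk}^\e h_k+r_l,\qquad\|p_l^\e r_l\|\le C\e\|u\|_{H^2},\qquad0\le l\le d,\label{expansion}\\
|\fb_\e[w,v]-\fb^0[u,v]|\le C\e\|u\|_{H^2}\|v\|_{H^1},\qquad v\in H^1(\R^d).\label{residual}
\end{gather}
\end{lemma}

\begin{proof}
The product rule gives the identity in \eqref{expansion} with
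\[
r_l=D_l(u-S_\e u)+\e\sum_{k=0}^d\Lambda_k^\e S_\e D_lD_ku .
\]
Estimate the first term by \eqref{bounded} and \eqref{St1}, and the second by \eqref{St2} and \eqref{cellfacts}. The last two also show that $\|w\|_{H^1}\le C\|u\|_{H^2}$.

For \eqref{residual} we may take $v\in C_0^\infty(\R^d)$. Put $\Phi_{jk}=\widetilde M_{jk}-\overline{\widetilde M_{jk}}$. By \eqref{expansion},
\[
\fb_\e[w,v]-\fb^0[u,v]=\sum_{j,k=0}^d(\Phi_{jk}^\e h_k,D_jv)+\sum_{j,l=0}^d(M_{jl}^\e r_l,D_jv)+\fb^0[S_\e u-u,v].
\]
The last two terms obey the required bound by \eqref{expansion}, \eqref{bounded}, and \eqref{St1}. For $j\ge1$ we have $\Phi_{jk}\in L_2(\Omega)$, and $\sum_{j=1}^dD_j\Phi_{jk}^\e=0$. Test this equation with products of components of $h_k$ and $v$, which are compactly supported $H^1$-functions. We obtain
\[
\sum_{j,k=0}^d(\Phi_{jk}^\e h_k,D_jv)=\sum_{j,k=0}^d(\Phi_{jk}^\e S_\e D_jD_ku,v),
\]
the terms with $j=0$ being the same on both sides. Since $\overline{\Phi_{jk}}=0$ and $\|\Phi_{jk}/p\|_\Omega\le C$, inequality \eqref{St3} applies to every term on the right.
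\end{proof}

\subsection{The effective operator}
Let $u\in C_0^\infty(\cO)$ and $\e\to0$. Then $w\in H^1_0(\cO)$ for small $\e$, and $w\to u$ weakly in $H^1$, since $w$ is bounded in $H^1$ and converges in $L_2$. By \eqref{residual} with $v=w$, we have $\fb_\e[w,w]\to\fb^0[u,u]$. Hence $\fb^0[u,u]$ is real, and \eqref{coercive} holds for $\fb^0$ as well.

So $\fb^0$ on $H^1_0(\cO)$ defines a positive definite operator $B_D^0$, and $B^0$ is strongly elliptic. We write $R_\e=B_{D,\e}^{-1}$ and $R_0=(B_D^0)^{-1}$.

We use the following classical fact \cite[Theorem 4.18]{McL}. If a second order system with constant coefficients is coercive on $H^1_0(\cO)$ and $\partial\cO\in C^{1,1}$, then its Dirichlet solution operator is bounded from $L_2(\cO)$ to $H^2(\cO)$. The norm is controlled by $\cO$, the coercivity constant, and a bound for the coefficients. Thus
\begin{equation}\label{H2}
\|R_0\|_{L_2\to H^2}\le C .
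\end{equation}

\subsection{Approximation of the inverse operator}
Fix a bounded extension operator $P_\cO:H^2(\cO)\to H^2(\R^d)$, depending only on $\cO$. The corrector of \cite{M1} is $K_\e u=(\mathcal K_\e P_\cO u)|_\cO$. Put
\[
T_\e=R_\e-R_0,\qquad E_\e=R_\e-(I+\e K_\e)R_0 .
\]

\begin{theorem}\label{T:elliptic}
We have $\|E_\e\|_{L_2\to H^1}\le C\e^{1/2}$ and $\|T_\e\|_{L_2\to L_2}\le C\e$.
\end{theorem}

\begin{proof}
Let $\|f\|_\cO=1$, $u=P_\cO R_0f$, and $w=u+\e\mathcal K_\e u$. By \eqref{H2}, $\|u\|_{H^2}\le C$. Put
\[
\theta(x)=\max\{0,\,1-\e^{-1}\operatorname{dist}(x,\partial\cO)\},\qquad\chi=\e\theta\,\mathcal K_\e u .
\]
The function $\chi$ vanishes outside $\Sigma_\e$, and
\[
p^\e|\chi|+|\D\chi|\le C\sum_{k=0}^d\Bigl((p|\Lambda_k|+|\D\Lambda_k|)^\e|h_k|+\e|\Lambda_k^\e|\,|\D h_k|\Bigr).
\]
Apply \eqref{St2} to this inequality and to \eqref{expansion}, using the strip estimate for the terms with $h_k$ itself. This gives
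\begin{equation}\label{strip}
\tn{\chi}_{\Sigma_\e}+\tn{w}_{\Sigma_\e}\le C\e^{1/2}.
\end{equation}

Since $\theta=1$ on $\partial\cO$, the function $z=R_\e f-w+\chi$ on $\cO$ belongs to $H^1_0(\cO)$. For $v\in H^1_0(\cO)$ we have $\fb_\e[R_\e f,v]=(f,v)_\cO=\fb^0[u,v]$. So \eqref{residual} and \eqref{strip} imply
\begin{equation}\label{key}
|\fb_\e[z,v]|\le|\fb^0[u,v]-\fb_\e[w,v]|+|\fb_\e[\chi,v]|
\le C\e\|v\|_{H^1}+C\e^{1/2}\tn{v}_{\Sigma_\e\cap\cO}.
\end{equation}

Take $v=z$. By \eqref{bounded} and \eqref{coercive}, $\|z\|_{H^1}\le C\e^{1/2}$. As $E_\e f=z-\chi$, the first estimate follows.

Now take $v=R_\e f$, for which $\|v\|_{H^1}\le C$. Since $v=z+w-\chi$ in $\cO$, we have $\tn{v}_{\Sigma_\e\cap\cO}\le C\e^{1/2}$. Hence \eqref{key} gives
\[
|(z,f)_\cO|=|\fb_\e[z,R_\e f]|\le C\e .
\]
But $T_\e f=z+\e(1-\theta)\mathcal K_\e u$, so $|(T_\e f,f)_\cO|\le C\e$. The second estimate follows because $T_\e$ is self-adjoint.
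\end{proof}

\section{The hyperbolic problem. Main results}\label{S2}

\subsection{Results in operator terms}
In this section the assumptions of Subsection~\ref{ssB} are in force, $\partial\cO\in C^{1,1}$, $t\in\R$, and $0<\e\le1$. The constants depend only on the problem data.

\begin{theorem}\label{T1}
We have
\begin{align}
\|(X_\e(t)-X_0(t))(B_D^0)^{-2}\|_{L_2\to L_2}&\le C\e(1+|t|),\label{main1}\\
\|(Y_\e(t)-Y_0(t))(B_D^0)^{-2}\|_{L_2\to L_2}&\le C\e|t|.\label{main2}
\end{align}
\end{theorem}

\begin{theorem}\label{T2}
Put $G_\e=\bigl(\widetilde g^\e S_\e b(\D)+g^\e(b(\D)\widetilde\Lambda)^\e S_\e\bigr)P_\cO$. Then
\begin{align}
\|(Y_\e(t)-(I+\e K_\e)Y_0(t))(B_D^0)^{-2}\|_{L_2\to H^1}&\le C(\e^{1/2}+\e|t|),\label{main3}\\
\|(g^\e b(\D)Y_\e(t)-G_\e Y_0(t))(B_D^0)^{-2}\|_{L_2\to L_2}&\le C(\e^{1/2}+\e|t|).\label{main4}
\end{align}
\end{theorem}

\begin{theorem}\label{T3}
We have
\begin{equation}\label{main5}
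\bigl\|\bigl(X_\e(t)B_{D,\e}^{-1}-(I+\e K_\e)X_0(t)(B_D^0)^{-1}\bigr)(B_D^0)^{-1}\bigr\|_{L_2\to H^1}\le C(\e^{1/2}+\e|t|).
\end{equation}
\end{theorem}

Since $\e\le\e^{1/2}$ and $|t|\le1+|t|^k$ for $k\ge1$, these statements contain Theorems 2.1, 2.2, and 2.3 of \cite{M1}.

\subsection{The first initial-boundary value problem}
Consider
\[
\partial_t^2u_\e=-B_\e u_\e+F,\qquad u_\e|_{\partial\cO}=0,\qquad u_\e|_{t=0}=\varphi,\qquad\partial_tu_\e|_{t=0}=\psi,
\]
where $\varphi,\psi\in\operatorname{Dom}(B_D^0)^2$ and $F\in L_{1,\mathrm{loc}}(\R;\operatorname{Dom}(B_D^0)^2)$. Let $u_0$ solve the same problem for $B^0$. Put
\[
\|\varphi\|_*=\|(B_D^0)^2\varphi\|_\cO,\qquad N(t)=\|\psi\|_*+\Bigl|\int_0^t\|F(\tau)\|_*\,d\tau\Bigr| .
\]

\begin{corollary}
We have $\|u_\e(t)-u_0(t)\|_\cO\le C\e\bigl((1+|t|)\|\varphi\|_*+|t|N(t)\bigr)$. If $\varphi=0$, then also
\begin{align*}
\|\partial_tu_\e(t)-\partial_tu_0(t)\|_\cO&\le C\e(1+|t|)N(t),\\
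\|u_\e(t)-(I+\e K_\e)u_0(t)\|_{H^1(\cO)}&\le C(\e^{1/2}+\e|t|)N(t),\\
\|g^\e b(\D)u_\e(t)-G_\e u_0(t)\|_\cO&\le C(\e^{1/2}+\e|t|)N(t).
\end{align*}
\end{corollary}

\begin{proof}
Apply Theorems \ref{T1} and \ref{T2} to the representation
\[
u_\e(t)=X_\e(t)\varphi+Y_\e(t)\psi+\int_0^tY_\e(t-\tau)F(\tau)\,d\tau
\]
and its analogue for $u_0$. For the time derivative use $Y_\e'=X_\e$ and $Y_0'=X_0$.
\end{proof}

If $\partial\cO\in C^{3,1}$, then $\operatorname{Dom}(B_D^0)^2\subset H^4(\cO)$ by \cite[Theorem 4.18]{McL}, and $\|\varphi\|_*\le C\|\varphi\|_{H^4(\cO)}$. This gives the formulation with $H^4$-norms used in \cite{M1}.

\section{Proof of Theorems \ref{T1}, \ref{T2}, and \ref{T3}}\label{S3}

\subsection{The Duhamel identity}
Below, $Z$ stands for either $X$ or $Y$. The spectral theorem and \eqref{coercive} give
\begin{equation}\label{XY}
\|X_\e(t)\|_{L_2\to L_2}\le1,\qquad\|Y_\e(t)\|_{L_2\to L_2}\le|t|,\qquad\|Y_\e(t)\|_{L_2\to H^1}\le c_*^{-1/2},
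\end{equation}
and the same bounds hold for $X_0$ and $Y_0$.

\begin{lemma}\label{L:Duhamel}
The operator $J_Z(t)=R_\e(Z_\e(t)-Z_0(t))R_0$ satisfies
\begin{equation}\label{Duhamel}
J_Z(t)=\int_0^tY_\e(t-\tau)\,T_\e\,Z_0(\tau)\,d\tau,\qquad\|J_Z(t)\|_{L_2\to H^1}\le C\e|t| ,
\end{equation}
where the integral is taken in the strong sense.
\end{lemma}

\begin{proof}
Let $f\in L_2(\cO)$ and $y(t)=J_Z(t)f$. This function is of class $C^2$ in $L_2(\cO)$ and continuous in $\operatorname{Dom}B_{D,\e}$, and $y(0)=y'(0)=0$. The term $Z_\e(t)R_\e R_0f$ solves the homogeneous equation, and $(Z_0(t)R_0f)''=-Z_0(t)f$. Therefore
\[
y''+B_{D,\e}\,y=R_\e Z_0(t)f-Z_0(t)R_0f=T_\e Z_0(t)f .
\]
Duhamel's formula gives the identity. The estimate follows from \eqref{XY} and Theorem~\ref{T:elliptic}.
\end{proof}

\subsection{Completion of the proofs}
We omit the argument $t$. Since $Z_\e$ commutes with $R_\e$ and $Z_0$ with $R_0$,
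\begin{align}
(Z_\e-Z_0)R_0^2&=J_Z+(T_\e Z_0-Z_\e T_\e)R_0,\label{id1}\\
\bigl(Z_\e R_\e-(I+\e K_\e)Z_0R_0\bigr)R_0&=J_Z+E_\e Z_0R_0 .\label{id2}
\end{align}

\begin{proof}[Proof of Theorem \ref{T1}]
Estimate \eqref{id1} by Lemma~\ref{L:Duhamel}, Theorem~\ref{T:elliptic}, and \eqref{XY}. The last term is at most $C\e$ for $Z=X$ and at most $C\e|t|$ for $Z=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By the same three statements, the $(L_2\to H^1)$-norm of \eqref{id2} is at most $C(\e|t|+\e^{1/2})$, for both choices of $Z$. For $Z=X$ this is \eqref{main5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The operator in \eqref{main3} equals \eqref{id2} with $Z=Y$, minus $Y_\e T_\e R_0$. Since $\|Y_\e T_\e R_0\|_{L_2\to H^1}\le C\e$, we obtain \eqref{main3}.

For $u\in H^2(\cO)$, formula \eqref{expansion} applied to $P_\cO u$ gives
\[
\|g^\e b(\D)(I+\e K_\e)u-G_\e u\|_\cO=\Bigl\|g^\e\sum_{l=1}^db_lr_l\Bigr\|_\cO\le C\e\|u\|_{H^2(\cO)} .
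\]
Take $u=Y_0R_0^2f$, so that $\|u\|_{H^2(\cO)}\le C\|f\|_\cO$ by \eqref{H2} and \eqref{XY}. As $\|g^\e b(\D)\|_{H^1\to L_2}\le C$, estimate \eqref{main4} now follows from \eqref{main3}.
\end{proof}

\begin{remark}
Theorems \ref{T1} and \ref{T2} remain true with $(B_D^0)^{-3/2}$ in place of $(B_D^0)^{-2}$. Indeed, $Y_0(B_D^0)^{1/2}$ and $R_0(B_D^0)^{1/2}$ are uniformly bounded, so the terms estimated in their proofs may be multiplied on the right by $(B_D^0)^{1/2}$. For $J_X$, which is needed only in the $(L_2\to L_2)$-norm, first integrate by parts in \eqref{Duhamel} to get $J_X(t)=\int_0^tX_\e(t-\tau)T_\e Y_0(\tau)\,d\tau$.
\end{remark}

\end{document}
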